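\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cP{\mathcal{P}}
\newcommand\EE{\mathrm{E}}
\newcommand\ipp{\mathrm{ipp}}

\title{Perfect hash families over large alphabets\\ and sparse induced packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code $C\subset\{1,\dots,q\}^N$ is a perfect hash family of strength $t$ if any $t$ of its words have pairwise different symbols in some coordinate. Blackburn and Wild showed in 1998 that for $N=d(t-1)$ and large prime powers $q$ the largest such code has between $q^d$ and $(t-1)q^d$ words.

We close this gap: for all fixed $d$ and $t$ the maximum is $(t-1-o(1))q^d$ as $q\to\infty$. This also gives the leading constant for separating hash families of every type and for parent-identifying codes, at the corresponding lengths. For perfect hash families of higher index we express the constant by the function of the Erd\H{o}s matching problem.

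The construction develops the partite induced packings that F\"uredi, Keszegh and Manuel used for star-free $0$-$1$ matrices. Our version (Theorem~\ref{thm:packing}) colors the non-edges and restricts how several copies can overlap.
\end{abstract}

\section{Introduction}

\subsection{A short history of hash families}

Perfect hash families come from the theory of data structures, and they also appear in circuit complexity and cryptography. We study them when the length $N$ and the strength $t$ are fixed and the alphabet size $q$ is large. Blackburn and Wild~\cite{BW} proved that such a family has at most $(t-1)q^{\lceil N/(t-1)\rceil}$ words. For $N=d(t-1)$ they constructed linear families with $q^d$ words over all large finite fields. At these lengths the order of magnitude is therefore known, and the problem is to find the leading constant.

The same question arises for several weaker properties. Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ} extended the upper bound, with a larger constant, to all separating hash families. Bazrafshan and Tran van Trung~\cite{BT} reduced their constant to $t-1$. Hollmann, van Lint, Linnartz and Tolhuizen~\cite{HLLT} and Alon and Stav~\cite{AS} proved bounds of the same form for parent-identifying codes. Shangguan and Ge~\cite{SG} improved the bound for hash families when $t-1$ does not divide $N$.

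The constant $t-1$ is known to be correct in two situations. One is $d=1$, see~\cite{AS,Bfew,HLLT}. The other is the case of frameproof codes, the separating families of type $(1,t-1)$. Their study in this range was begun by Blackburn~\cite{Bframe} and completed by Liu, Ma and Shangguan~\cite{LMS}. For perfect hash families with $d\ge2$ and $t\ge 3$, to our knowledge, the constant has not been determined in any case.

Our starting point is the recent work of F\"uredi, Keszegh and Manuel~\cite{FKM}. They bound the weight of a star-free multidimensional matrix by counting the lines that contain only one $1$-entry. They then view points as transversals and lines as hyperedges, and attain the bound by an induced packing of a fixed partite hypergraph. We follow the same plan. The new difficulty is that a forbidden set of words need not be a star around one word, and it can be spread over many members of the packing.

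\subsection{Definitions, words and their sections}

Write $[q]=\{1,\dots,q\}$. A \emph{code} is a subset of $[q]^N$. A set of words has a \emph{collision} in coordinate $i$ if two of its words have the same $i$th symbol. A code is a \emph{perfect hash family of strength $t$ and index $\lambda$} if each of its $t$-subsets is free of collisions in at least $\lambda$ coordinates. Let $p_t(N,q,\lambda)$ be the largest size of such a code, and put $p_t(N,q):=p_t(N,q,1)$. For higher indices see~\cite{DC}. We assume throughout that $q\ge t\ge3$ and $N\ge\lambda$, so an optimal code has at least $t$ words.

Let $w_1,\dots,w_r$ be positive integers, $r\ge2$. A code is \emph{separating of type $(w_1,\dots,w_r)$} if for any pairwise disjoint subsets of these sizes there is a coordinate in which no symbol occurs in two different subsets. The largest size of such a code is $s(N,q;w_1,\dots,w_r)$.

A word $z\in[q]^N$ is a \emph{descendant} of a set $P$ of words if in each coordinate it agrees with some member of $P$. A code $C$ is \emph{$k$-parent-identifying} if, for every $z$, the sets $P\subset C$ with $|P|\le k$ that have $z$ as a descendant have a common member (when there are such sets). The largest size of such a code is $\ipp_k(N,q)$.

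We identify a word $x$ with the transversal $\{(i,x_i):i\in[N]\}$ of the parts $V_i:=\{i\}\times[q]$. The union of a set $S$ of words is denoted by $V(S)$. Given $d$, a \emph{section} is a set of $d$ vertices from $d$ different parts, and its \emph{type} is the set of indices of these parts. Let $\partial C$ be the family of sections contained in words of $C$. A section is an \emph{own section} of $x\in C$ if $x$ is the only word of $C$ that contains it.

Finally, $m(N,d,s)$ is the largest size of a family of $d$-subsets of $[N]$ without $s$ pairwise disjoint members. Finding it is the matching problem of Erd\H{o}s~\cite{E}.

\subsection{Preliminary results}

The arguments in this subsection are known or standard. We give them because they are short and they show what a construction must achieve.

\paragraph{Counting own sections}
If $N=d(t-1)+\lambda-1$ then
\begin{equation}\label{eq:own}
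p_t(N,q,\lambda)\le \frac{\binom Nd}{\binom Nd-m(N,d,t-1)}\,q^d .
\end{equation}
Suppose that a word $x$ of an optimal code shares $t-1$ sections of pairwise disjoint types with other words. Then $x$ and at most $t-1$ further words have collisions in $d(t-1)$ coordinates. A $t$-set containing them is free of collisions in at most $\lambda-1$ coordinates, which is impossible. So every word has at least $\binom Nd-m(N,d,t-1)$ own sections. There are $\binom Ndq^d$ sections altogether, and~\eqref{eq:own} follows. Own sections play the role of the single-entry lines of~\cite{FKM}.

\paragraph{Trees of agreements}
Let $N=d(t-1)$ and split the coordinates into blocks $I_1,\dots,I_{t-1}$ of size $d$.

\begin{claim}[cf.~\cite{AS,BT,SG}]\label{claim:tree}
Let $H$ be a tree with $t$ vertices, and let $|C|>(t-1)q^d$. Then we can place distinct words of $C$ on the vertices of $H$, and the blocks bijectively on its edges, so that the two ends of each edge agree on its block.
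\end{claim}

\begin{proof}
Put $C_{t-1}:=C$. Obtain $C_{i-1}$ from $C_i$ by deleting one word for each section of type $I_i$ that occurs in $C_i$. Then $C_0\ne\emptyset$. Order the vertices as $v_0,\dots,v_{t-1}$ so that each $v_i$, $i\ge1$, has one earlier neighbor. Place a word of $C_0$ on $v_0$. The earlier neighbor of $v_i$ holds a word of $C_{i-1}$, and some word of $C_i\setminus C_{i-1}$ agrees with it on $I_i$. Place that word on $v_i$.
\end{proof}

A perfect hash family is separating of every type with sum $t$. Applying Claim~\ref{claim:tree} to a spanning tree of the complete multipartite graph with classes of sizes $w_1,\dots,w_r$, we get
\begin{equation}\label{eq:sep}
p_t(N,q)\le s(N,q;w_1,\dots,w_r)\le(t-1)q^d\qquad\text{if } w_1+\dots+w_r=t.
\end{equation}

\paragraph{Parent-identifying codes}
For $k\ge2$, $t=\lfloor(k+2)^2/4\rfloor$ and $N=d(t-1)$ one has (see~\cite{AS,SSW})
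\begin{equation}\label{eq:ipp}
p_t(N,q)\le\ipp_k(N,q)\le(t-1)q^d .
\end{equation}
For the first inequality, suppose that $P_1,\dots,P_a$ have size at most $k$ and a common descendant, and form a minimal family with empty intersection. For each $i$ some word lies in all of them except $P_i$. Hence their union has at most $a+a(k-a+1)\le t$ words. A coordinate in which the union has no collision singles out a word that lies in every $P_i$, a contradiction.

For the second, let $H$ be a path with $a=\lfloor k/2\rfloor+1$ vertices and $k+1-a$ new leaves attached to each. It has $t$ vertices. Apply Claim~\ref{claim:tree}, and let $z$ take on each block the common value of the two ends of its edge. Consider the vertex set of the path, and the $a$ sets obtained from it by replacing one vertex with its leaves. Each has size at most $k$ and meets every edge, so $z$ is a descendant of each. They have no common member.

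\paragraph{The case $d=1$}
Here $N=t-1$. For each $i\in[N]$ take a class of words indexed by the vectors $y\in[n]^{[N]\setminus\{i\}}$. The $i$th symbol of such a word is $y$, and for $j\neq i$ its $j$th symbol is $y$ with the entry $y_j$ erased. Different classes use different symbols. This gives $Nn^{N-1}$ words with $n^{N-1}+(N-1)n^{N-2}$ symbols per coordinate.

Suppose that $t$ words have a collision in every coordinate, and choose one colliding pair for each. The pairs form no cycle, because each changes a different entry of $y$. So they form a spanning tree, and all the words are in one class $i$. But that class has no collision in coordinate $i$. Thus $p_t(t-1,q)=(t-1-o(1))q$.

For $d\ge2$ the classes cannot simply be given disjoint alphabets, since the sections that mix symbols of different classes would be wasted. This is why a packing is needed.

\section{Main results}

Our main result is that the upper bound of Blackburn and Wild is asymptotically exact.

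\begin{theorem}\label{thm:main}
For fixed $t\ge3$ and $d\ge1$, as $q\to\infty$,
\[
p_t\bigl(d(t-1),q\bigr)=(t-1-o(1))\,q^d .
\]
\end{theorem}

The size of a linear code is a power of $q$, so linear families have at most $q^d$ words and fall short of the optimum by a factor of about $t-1$. Combining Theorem~\ref{thm:main} with~\eqref{eq:sep} and~\eqref{eq:ipp} settles the two related problems at the same lengths.

\begin{theorem}\label{thm:sep}
Fix $d\ge1$ and let $q\to\infty$.
\begin{itemize}
\item[\rm(i)] If $r\ge2$ and $t=w_1+\dots+w_r\ge3$, then
$s(d(t-1),q;w_1,\dots,w_r)=(t-1-o(1))q^d$.
\item[\rm(ii)] If $k\ge2$ and $t=\lfloor(k+2)^2/4\rfloor$, then
$\ipp_k(d(t-1),q)=(t-1-o(1))q^d$.
\end{itemize}
\end{theorem}

In particular, the leading constant depends only on the sum of the type. Also $\ipp_2(3d,q)=(3-o(1))q^d$, so the constant in the bound $3q^{\lceil N/3\rceil}$ of~\cite{HLLT} is sharp whenever $3$ divides $N$.

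\subsection{Higher index}

We deduce Theorem~\ref{thm:main} from the fact that~\eqref{eq:own} is asymptotically sharp for every index.

\begin{theorem}\label{thm:index}
Fix $t\ge3$ and $d,\lambda\ge1$, and let $N=d(t-1)+\lambda-1$. As $q\to\infty$,
\[
p_t(N,q,\lambda)=(1-o(1))\,\frac{\binom Nd}{\binom Nd-m(N,d,t-1)}\,q^d .
\]
\end{theorem}

The proof does not need the value of $m(N,d,t-1)$. For $t=3$ the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} makes the constant $N/(N-d)$. For $N\ge(2t-3)d-t+2$ a theorem of Frankl~\cite{F} makes it $\binom Nd/\binom{N-t+2}d$.

In Section~\ref{sec:packing} we prove a packing theorem, and in Section~\ref{sec:seed} we find the finite code to be packed. Section~\ref{sec:proof} combines the two.

\section{Hypergraph packings}\label{sec:packing}

\subsection{Matchings without conflicts}

We use the following special case of a theorem of Glock, Joos, Kim, K\"uhn and Lichev. Delcourt and Postle~\cite{DP} independently proved a result of the same kind.

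\begin{theorem}[\cite{GJKKL}, Theorem 1.3]\label{thm:cf}
For all $f,\ell\ge2$ there is an $\varepsilon_0>0$ such that the following holds for each $0<\varepsilon<\varepsilon_0$ and all sufficiently large $D$. Let $\cJ$ be an $f$-uniform hypergraph with at most $\exp(D^{\varepsilon^3})$ vertices, in which all degrees are $(1\pm D^{-\varepsilon})D$ and all co-degrees are at most $D^{1-\varepsilon}$. Let $\cC$ be a family of matchings of $\cJ$, called conflicts, of sizes between $2$ and $\ell$. Suppose that
\begin{itemize}
\item[\rm(a)] each edge lies in at most $D^{1-\varepsilon}$ conflicts of size $2$, and in at most $\ell D^{j-1}$ conflicts of size $j$ for every $j$;
\item[\rm(b)] any $j'$ edges lie in at most $D^{j-j'-\varepsilon}$ conflicts of size $j$, for $2\le j'<j\le\ell$.
\end{itemize}
Then $\cJ$ has a matching that contains no conflict and leaves at most $D^{-\varepsilon^3}|V(\cJ)|$ vertices uncovered.
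\end{theorem}

We also need the bounded differences inequality~\cite{McD}. If $X$ is a function of independent random variables, and changing the $i$th one changes $X$ by at most $c_i$, then
\begin{equation}\label{eq:mcd}
\Pr\bigl[|X-\EE X|>a\bigr]\le2\exp\Bigl(-2a^2\Big/\sum c_i^2\Bigr).
\end{equation}

\subsection{Induced packings with colored gaps}

Let $N>d\ge1$. Let $\cF$ be a $d$-uniform $N$-partite hypergraph with nonempty parts $U_1,\dots,U_N$, with $f\ge2$ edges and no isolated vertices. A \emph{gap} of $\cF$ is a section of its vertex set that is not an edge. An \emph{embedding} of $\cF$ is a pair $(\sigma,\varphi)$, where $\sigma$ is a permutation of $[N]$ and $\varphi$ is an injection with $\varphi(U_i)\subset V_{\sigma(i)}$ for all $i$. The image of the edge set under an embedding is a \emph{copy} of $\cF$.

A \emph{link graph} is a loopless multigraph whose nodes are distinct copies of $\cF$. Its edges, called \emph{links}, are indexed by pairwise different coordinates, and the two copies joined by the link with index $i$ must have a common vertex in $V_i$.

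\begin{theorem}\label{thm:packing}
Let $\cF$ be as above, and let $w$ be any function from its gaps to $[N]$. Fix $t\ge2$ and $0<\eta<1$. For all large $q$ we can color some of the sections of $V_1\cup\dots\cup V_N$ with colors from $[N]$, and find a family $\cP$ of copies of $\cF$, each with an embedding $(\sigma,\varphi)$, such that
\begin{itemize}
\item[\rm(i)] $\varphi$ maps each edge to an uncolored section, and each gap $T$ to a section of color $\sigma(w(T))$;
\item[\rm(ii)] the members of $\cP$ are edge-disjoint;
\item[\rm(iii)] a link graph on $j$ members of $\cP$, $2\le j\le t$, has at most $d(j-1)$ links, and if it has exactly this many then some two of its nodes are joined by $d$ links;
\item[\rm(iv)] $|\cP|\ge(1-\eta)\binom Ndq^d/f$.
\end{itemize}
\end{theorem}

By (i) and (ii) the packing is induced. The idea of sending all non-edges into a sparse random set is due to Frankl and F\"uredi~\cite{FF}, and the partite form is that of~\cite{FKM}. It was combined with conflict-free matchings by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}, and by Liu, Shangguan and Zhang~\cite{LSZ1,LSZ2} in their locally sparse induced packings. Our proof uses the same combination. The sets forbidden in a hash family lie exactly on the boundary of the sparsity condition. The colors in (i) and the equality clause in (iii) are designed to handle them.

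\subsection{Proof of Theorem~\ref{thm:packing}}

Let $\cF$ have $b$ vertices and $g$ gaps, so $b\ge N>d$. Implied constants may depend on $\cF$, $t$ and $\eta$. Fix one embedding for each copy of $\cF$.

There are $\Theta(q^b)$ copies. Permutations of the parts, and of the vertices within the parts, act transitively on the sections and permute the copies. So every section is an edge of the same number $D_0=\Theta(q^{b-d})$ of copies.

Independently for each section, leave it uncolored with probability $1-\eta/4$, and give it color $i$ with probability $\eta/(4N)$ for each $i\in[N]$. Call a copy \emph{good} if its embedding satisfies (i). Let $\cJ$ be the $f$-uniform hypergraph whose vertices are the uncolored sections and whose edges are the good copies. Put
\[
D:=(1-\eta/4)^{f-1}\bigl(\eta/(4N)\bigr)^{g}D_0=\Theta(q^{b-d}).
\]

\begin{claim}\label{claim:regular}
For large $q$ there is a coloring for which $|V(\cJ)|\ge(1-\eta/2)\binom Ndq^d$, all degrees of $\cJ$ are $(1\pm q^{-1/3})D$, and all co-degrees are $O(D/q)$.
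\end{claim}

\begin{proof}
Two different sections span at least $d+1$ vertices, so they lie in $O(q^{b-d-1})$ copies. This bounds the co-degrees for every coloring.

Condition on a section $R$ being uncolored. Its expected degree is $D$. For $1\le i\le d$ there are $O(q^i)$ sections $R'$ with $|R'\setminus R|=i$. Recoloring one of them changes the degree of $R$ by $O(q^{b-d-i})$. The squares of these bounds sum to $O(D^2/q)$. By~\eqref{eq:mcd}, the degree differs from $D$ by more than $Dq^{-1/3}$ with probability $\exp(-\Omega(q^{1/3}))$. So all the degree conditions hold with probability $1-o(1)$. By Markov's inequality, the bound on $|V(\cJ)|$ holds with probability at least $1/2$.
\end{proof}

Fix such a coloring. Call a link graph on $j$ nodes \emph{critical} in the following two cases.
\begin{itemize}
\item[($\alpha$)] We have $j\ge2$, there are $d(j-1)+1$ links, and any $j'$ nodes with $1\le j'<j$ span at most $d(j'-1)$ links.
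\item[($\beta$)] We have $j\ge3$, there are $d(j-1)$ links, and any $j'$ nodes with $2\le j'<j$ span at most $d(j'-1)-1$ links.
\end{itemize}
A \emph{conflict} is a matching of at most $t$ good copies that is the node set of a critical link graph.

\begin{claim}\label{claim:conflict}
Let $1\le j'<j\le t$. Any $j'$ good copies lie in $O(D^{j-j'})$ conflicts of size $j$. If $j'\ge2$ or $j=2$, they lie in $O(D^{j-j'}/q)$ such conflicts.
\end{claim}

\begin{proof}
There are $O(1)$ choices for the following data: the abstract link graph with its indices, the permutations $\sigma$ of the $j-j'$ new copies, and, for each link, the vertices of $\cF$ whose images in its two ends coincide. It remains to choose the $b(j-j')$ vertices of the new copies.

Suppose that $e$ links have at least one new end. Each of them imposes an equation that determines one of these vertices. The equations are independent because they concern different parts. So there are
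\[
O\bigl(q^{b(j-j')-e}\bigr)=O\bigl(D^{j-j'}q^{\,d(j-j')-e}\bigr)
\]
choices. In both cases ($\alpha$) and ($\beta$) we have $e\ge d(j-j')$. This inequality is strict in case ($\alpha$), and in case ($\beta$) when $j'\ge2$. Conflicts of size $2$ arise only from ($\alpha$).
\end{proof}

Choose $\ell\ge t$ larger than the implied constants in Claim~\ref{claim:conflict}. Then choose a positive $\varepsilon<\min\{\varepsilon_0,1/(4b)\}$. For large $q$ we have $D^\varepsilon\le q^{1/4}$, and $|V(\cJ)|$ is bounded by a polynomial in $D$. The two claims verify the hypotheses of Theorem~\ref{thm:cf}. We obtain a matching $\cP$ without conflicts that covers all but $o(q^d)$ vertices of $\cJ$. It satisfies (i), (ii) and (iv).

To prove (iii), take a link graph on $j\le t$ members of $\cP$. Suppose that some $j'\ge 1$ of its nodes span more than $d(j'-1)$ links. Take a minimal such node set and discard the surplus links. This gives a critical graph of kind ($\alpha$), which is impossible.

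Now suppose that the graph has exactly $d(j-1)$ links. Take a minimal set of $j'\ge2$ nodes that spans $d(j'-1)$ links. If $j'\ge3$, it gives a critical graph of kind ($\beta$). Hence $j'=2$. \qed

\section{The seed code}\label{sec:seed}

For a nonempty set $S$ of words put
\[
c(S):=N|S|-|V(S)|,\qquad \delta(S):=d|S|-c(S)=|V(S)|-(N-d)|S| .
\]
A coordinate contributes to $c(S)$ the difference between $|S|$ and the number of symbols that occur in it. So $S$ has collisions in at most $c(S)$ coordinates.

Call $S$ \emph{dense} if $\delta(S)<d$ and \emph{tight} if $\delta(S)=d$. Thus $S$ is tight exactly when $c(S)=d(|S|-1)$, and a single word is tight. Adding a new word $y$ to $S$ changes $\delta$ by $d-|y\cap V(S)|$.

Let $\cA$ be a nonempty family of $d$-subsets of $[N]$. An \emph{$\cA$-section} is a section whose type is in $\cA$. Join two words if they share an $\cA$-section, and call $S$ \emph{$\cA$-connected} if the resulting graph on $S$ is connected.

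\subsection{Existence}

We need a finite code in which the $\cA$-sections are shared so heavily that they cost almost nothing, while this sharing is the only source of small tight sets.

\begin{lemma}\label{lem:seed}
Let $N>d$, $t\ge2$ and $\eta>0$. There is a nonempty finite code $G$ of length $N$ such that
\begin{itemize}
\item[\rm(G1)] no set of at most $2t$ words of $G$ is dense;
\item[\rm(G2)] every tight set of at most $2t$ words of $G$ is $\cA$-connected;
\item[\rm(G3)] $|\partial G|\le\bigl(\binom Nd-|\cA|+\eta\bigr)|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a:=|\cA|$ and fix $M>\max\{1,2a/\eta\}$. We then take $\rho>0$ small, and finally the alphabet size $n$ large.

Declare each $\cA$-section \emph{open} with probability $\rho$, independently. Among the words of $[n]^N$ all of whose $\cA$-sections are open, select each independently with probability
\[
p:=M\rho^{1-a}n^{d-N}.
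\]
This is less than $1$ for large $n$. Let $G_0$ be the set of selected words and $Y$ the number of open sections. Then
\[
\mu:=\EE|G_0|=M\rho n^d,\qquad \EE Y=a\rho n^d=a\mu/M .
\]

Call a set of at most $2t$ words \emph{bad} if it is dense, or if it is tight, has no dense subset and is not $\cA$-connected. Let $Z$ be the number of bad subsets of $G_0$.

If a set $S$ of $j$ words contains exactly $h$ different $\cA$-sections, then
\begin{equation}\label{eq:prob}
\Pr[S\subset G_0]=p^j\rho^h=M^j\rho^{\,j-aj+h}\,n^{(d-N)j}.
\end{equation}
For $j\le2t$, the number of $j$-sets with a given value of $\delta$ is at most $Kn^{\delta+(N-d)j}$, where $K$ depends only on $N$ and $t$. Indeed, such a set is determined by its pattern of equalities and by its $|V(S)|$ symbols. Hence, for fixed $M$ and $\rho$, the dense sets contribute $O(n^{d-1})$ to $\EE Z$.

Let $S$ be a bad set of the second kind, with $\kappa\ge2$ components. Build each component word by word, keeping it $\cA$-connected. The part $S'$ built so far always has $\delta(S')\le d$. If the next word $y$ had two different sections in common with words of $S'$, then $|y\cap V(S')|\ge d+1$ and $S'\cup\{y\}$ would be dense.

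So the first word of each component brings $a$ new $\cA$-sections, and every other word brings at least $a-1$. Therefore $h\ge aj-j+\kappa$, and the exponent of $\rho$ in~\eqref{eq:prob} is at least $2$. These sets contribute at most
\[
2tKM^{2t}\rho^2n^d=2tKM^{2t-1}\rho\,\mu
\]
to $\EE Z$.

For small $\rho$ and large $n$ we thus have $\EE Z\le\mu/2$, and
\[
\EE\bigl[\eta(|G_0|-Z)-Y\bigr]\ge\mu(\eta/2-a/M)>0 .
\]
Fix an outcome in which this expression is positive, and delete one word from each bad set. The remaining code $G$ satisfies (G1) and (G2). Moreover $Y<\eta|G|$, so $G$ is nonempty. Every $\cA$-section of $G$ is open, and each word has $\binom Nd-a$ other sections. This gives (G3).
\end{proof}

\subsection{A witness for each gap}

Regard $\partial G$ as an $N$-partite hypergraph on $V(G)$. The next lemma supplies the colors of its gaps. The proof is the usual submodularity argument for sparsity counts.

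\begin{lemma}\label{lem:witness}
Suppose that $G$ satisfies {\rm(G1)} and {\rm(G2)}. Every gap $T$ of $\partial G$ has a coordinate $w(T)$ with the following property: each tight set $S\subset G$ with $|S|\le t$ and $T\subset V(S)$ has a collision in $w(T)$.
\end{lemma}

\begin{proof}
If there is no such set, choose $w(T)$ arbitrarily. Otherwise let $S$ and $S'$ be two such sets.

Suppose that they are disjoint. Then
\[
\delta(S\cup S')=2d-|V(S)\cap V(S')| .
\]
By (G1), $V(S)\cap V(S')=T$ and $S\cup S'$ is tight. By (G2), a word of $S$ shares a section with a word of $S'$. This section can only be $T$, contrary to $T\notin\partial G$.

Thus $S\cap S'\ne\emptyset$, and
\[
d\le\delta(S\cup S')=2d-\delta(S\cap S')-\bigl|\bigl(V(S)\cap V(S')\bigr)\setminus V(S\cap S')\bigr| .
\]
Since $\delta(S\cap S')\ge d$, the set $S\cap S'$ is tight and the last term is zero. In particular $T\subset V(S\cap S')$.

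The sets in question are therefore closed under intersection, and they all contain a smallest one, $S_T$. It has at least two words because $T$ is a gap. Hence $c(S_T)\ge d>0$. Let $w(T)$ be any coordinate in which $S_T$ has a collision.
\end{proof}

\section{The construction, proofs of Theorems~\ref{thm:index} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The upper bound is~\eqref{eq:own}. For the lower bound, note that $N\ge2d$. Let $\cA$ be a family of $m(N,d,t-1)$ subsets of $[N]$ of size $d$ without $t-1$ pairwise disjoint members.

Fix $0<\eta<1$. Take $G$ from Lemma~\ref{lem:seed} and $w$ from Lemma~\ref{lem:witness}, and apply Theorem~\ref{thm:packing} to $\cF:=\partial G$. The embedding of each member of $\cP$ maps the words of $G$ to words of $[q]^N$. Let $C$ be the set of all these images. By (ii), words from different copies have no common section, so they are distinct. Hence (iv) and (G3) give
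\begin{equation}\label{eq:size}
|C|=|\cP|\,|G|\ge\frac{(1-\eta)\binom Nd}{\binom Nd-m(N,d,t-1)+\eta}\,q^d .
\end{equation}
Since $\eta$ is arbitrary, it is enough to show that no $t$ words of $C$ have collisions in $d(t-1)=N-\lambda+1$ coordinates.

Suppose that a $t$-set $S\subset C$ does. Choose $d(t-1)$ such coordinates and one colliding pair for each. We get a multigraph on $S$ with $d(t-1)$ edges, indexed by different coordinates. Split $S$ into nonempty parts $S_1,\dots,S_j$ according to the copies that the words come from.

Let $e_a$ be the number of edges inside $S_a$, and let $n_a$ be the number of coordinates in which $S_a$ has a collision. By (G1),
\begin{equation}\label{eq:chain}
e_a\le n_a\le c(S_a)\le d(|S_a|-1).
\end{equation}
So at least $d(t-1)-d(t-j)=d(j-1)$ edges join different parts. These edges define a link graph on the $j$ copies. It has at most $d(j-1)$ links, by (iii) if $j\ge2$ and trivially if $j=1$.

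Consequently there are exactly $d(j-1)$ links, and equality holds throughout~\eqref{eq:chain} for every $a$. The three equalities say the following.
\begin{itemize}
\item[(A)] Every collision coordinate of $S_a$ is the index of an edge inside $S_a$. Hence two different parts have no common collision coordinate.
\item[(B)] In each coordinate at most one pair of words of $S_a$ agrees.
\item[(C)] Each $S_a$ is tight.
\end{itemize}

\noindent\textbf{Case $j\ge2$.}
By (iii), two parts, say $S_1$ and $S_2$, are joined by $d$ edges. Their indices are different, so they give a section $R\subset V(S_1)\cap V(S_2)$. If $R$ were uncolored, then by (i) it would be an edge of both copies, contradicting (ii). So $R$ has some color $i$, and in each of the two copies it is the image of a gap. By (C), (i) and Lemma~\ref{lem:witness}, both $S_1$ and $S_2$ have a collision in coordinate $i$. This contradicts (A).

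\smallskip
\noindent\textbf{Case $j=1$.}
Now $S$ is the image of a tight $t$-subset of $G$, which is $\cA$-connected by (G2). A spanning tree gives $t-1$ different pairs of words, each sharing an $\cA$-section. By (B) the types of these sections are pairwise disjoint. This contradicts the choice of $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=d(t-1)$. The upper bound is contained in~\eqref{eq:sep}. Any $t-1$ disjoint $d$-sets cover $[N]$, so the $d$-sets that avoid a fixed coordinate show that $m(N,d,t-1)\ge\binom{N-1}d$. The constant in Theorem~\ref{thm:index} for $\lambda=1$ is therefore at least
\[
\binom Nd\Big/\binom{N-1}{d-1}=\frac Nd=t-1 . \qedhere
\]
\end{proof}

\section{Conclusion}

\subsection{Related problems}

\paragraph{Star-free matrices:}
A code of length $N$ is the set of $1$-entries of an $N$-dimensional matrix. For $d=N-1$ its own sections are the single-entry lines of~\cite{FKM}. The problem studied there, like the frameproof problem, asks only that every word has suitable own sections, and properties (i), (ii) and (iv) are enough for that.

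Hash families need more. Two words that share a section also span mixed sections, with some vertices from each word, and a third word through a mixed section can complete a forbidden set. In our construction the mixed sections that lie in no word become colored gaps. Different copies may share a gap, but Lemma~\ref{lem:witness} shows that tight sets which do so waste a collision.

\paragraph{Other lengths:}
We have not settled the lengths that are not divisible by $t-1$, and they can behave differently. For example, Shangguan and Ge~\cite{SG} proved that $q^{2-o(1)}\le p_3(3,q)=o(q^2)$, where the upper bound uses the Ruzsa--Szemer\'edi theorem. So the divisibility assumption in Theorem~\ref{thm:main} cannot be dropped.

\subsection{Open problems}

\begin{problem}
Let $d\ge2$ and $t\ge3$. Is $p_t(d(t-1)-1,q)=o(q^d)$ in all cases?
\end{problem}

Our proof is probabilistic and gives no useful bound on the error term.

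\begin{problem}
For $d\ge2$, find the order of magnitude of $(t-1)q^d-p_t(d(t-1),q)$, and give an explicit construction with $(t-1-o(1))q^d$ words.
\end{problem}

For index $1$ all types with the same sum have the same leading constant. For higher index the proof of~\eqref{eq:own} covers the type $(1,t-1)$, but it does not cover all types.

\begin{problem}
Determine the leading constant for separating hash families of type $(w_1,w_2)$, $w_1,w_2\ge2$, when $N=d(w_1+w_2-1)+\lambda-1$ and $\lambda\ge2$ separating coordinates are required.
\end{problem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS} N. Alon and U. Stav, New bounds on parent-identifying codes: the case of multiple parents, \emph{Combin. Probab. Comput.} 13 (2004), 795--807.

\bibitem{BT} M. Bazrafshan and Tran van Trung, Bounds for separating hash families, \emph{J. Combin. Theory Ser. A} 118 (2011), 1129--1135.

\bibitem{Bfew} S. R. Blackburn, Perfect hash families with few functions, manuscript, 2000.

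\bibitem{Bframe} S. R. Blackburn, Frameproof codes, \emph{SIAM J. Discrete Math.} 16 (2003), 499--510.

\bibitem{BESZ} S. R. Blackburn, T. Etzion, D. R. Stinson and G. M. Zaverucha, A bound on the size of separating hash families, \emph{J. Combin. Theory Ser. A} 115 (2008), 1246--1256.

\bibitem{BW} S. R. Blackburn and P. R. Wild, Optimal linear perfect hash families, \emph{J. Combin. Theory Ser. A} 83 (1998), 233--250.

\bibitem{DP} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{DC} R. E. Dougherty and C. J. Colbourn, Perfect hash families: the generalization to higher indices, in \emph{Discrete Mathematics and Applications}, Springer, 2020.

\bibitem{E} P. Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math.} 12 (1961), 313--320.

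\bibitem{F} P. Frankl, Improved bounds for Erd\H{o}s' Matching Conjecture, \emph{J. Combin. Theory Ser. A} 120 (2013), 1068--1072.

\bibitem{FF} P. Frankl and Z. F\"uredi, Colored packing of sets, \emph{Ann. Discrete Math.} 34 (1987), 165--177.

\bibitem{FKM} Z. F\"uredi, B. Keszegh and P. Manuel, Forbidden stars in multidimensional $0$-$1$ matrices and visibility of lattice points, arXiv:2608.24278.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn and L. Lichev, Conflict-free hypergraph matchings, \emph{J. London Math. Soc.} 109 (2024), e12899.

\bibitem{GJKKLP} S. Glock, F. Joos, J. Kim, M. K\"uhn, L. Lichev and O. Pikhurko, On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os, \emph{Proc. Amer. Math. Soc. Ser. B} 11 (2024), 173--186.

\bibitem{HLLT} H. D. L. Hollmann, J. H. van Lint, J.-P. Linnartz and L. M. G. M. Tolhuizen, On codes with the identifiable parent property, \emph{J. Combin. Theory Ser. A} 82 (1998), 121--133.

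\bibitem{LMS} M. Liu, Z. Ma and C. Shangguan, Near optimal constructions of frameproof codes, arXiv preprint, 2024.

\bibitem{LSZ1} M. Liu, C. Shangguan and C. Zhang, Sharp asymptotic bounds for uniform union-free hypergraphs, arXiv:2605.11949.

\bibitem{LSZ2} M. Liu, C. Shangguan and C. Zhang, Extremal problems for cancellative and locally thin hypergraphs, arXiv:2609.08858.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 148--188.

\bibitem{SG} C. Shangguan and G. Ge, Separating hash families: a Johnson-type bound and new constructions, \emph{SIAM J. Discrete Math.} 30 (2016), 2243--2264.

\bibitem{SSW} J. N. Staddon, D. R. Stinson and R. Wei, Combinatorial properties of frameproof and traceability codes, \emph{IEEE Trans. Inform. Theory} 47 (2001), 1042--1049.

\end{thebibliography}}

\end{document}
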